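\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
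\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The $\log$-Characteristic Polynomial of Wigner-Type and Correlated Matrices is Log-Correlated up to a Bounded Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the logarithm of the characteristic polynomial of a mean-field random matrix, at finitely many real energies, can be coupled with an explicit log-correlated Gaussian vector so that the difference is of order one. This precision is optimal. The matrix may have a variance profile and a deterministic shift, and its entries may be independent with $4+\mu$ moments, or correlated with all moments. The energies may lie in the bulk, at edges, at cusps or anywhere in between, as long as the solution of the Dyson equation is bounded there. For generalized Wigner matrices this covers the whole spectrum, and removes the restriction on the energies in a theorem of Mody \cite{Mod}. The probabilistic input is the local law of Erd\H{o}s, Henheik and Riabov \cite{EHR}. Along the way we prove a local law and a Wegner estimate without loss on the microscopic scale.
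\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns $\log\det(E-H)$ for a large self-adjoint random matrix $H$ and real $E$. Its real part is the potential generated by the eigenvalues, and its imaginary part counts them. We prove that both are Gaussian, with logarithmic correlations, up to an error that stays bounded as the dimension grows.

The first pointwise central limit theorems relied on exact formulas. They are due to Keating and Snaith \cite{KS} for the circular unitary ensemble, and to Gustavsson \cite{Gus} and O'Rourke \cite{OR} for the eigenvalues of the GUE and GOE. Bourgade, Mody and Pain \cite{BMP} later obtained the joint law of the real and imaginary parts for one-cut $\beta$-ensembles. For Wigner matrices, the determinant was treated by Tao and Vu \cite{TV} under a moment matching condition, by Bourgade and Mody \cite{BM} in the bulk, and in \cite{JKOP} near the edge. Bourgade \cite{Bou} found the fluctuations of eigenvalues near the edge of a generalized Wigner matrix. The maximum of the field is studied in \cite{BLZ}, its convergence in Sobolev spaces in \cite{CL}, and the crossover between symmetry classes in \cite{Cam}.

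The closest result to ours is Mody's \cite[Theorem 1.2]{Mod}. It is a joint central limit theorem for generalized Wigner matrices with subexponential entries, at energies whose distance to $\pm2$ is at least $c$ or at most $N^{-\e}$. It identifies the field up to an error $\oo(\sqrt{\log N})$. That paper suggests three extensions: to all energies, to entries with finitely many moments, and to Wigner-type matrices near a regular edge.

Less is known when the density is not the semicircle. Landon, Lopatto and Sosoe \cite{LLS} proved that a single bulk eigenvalue of a Wigner-type matrix is asymptotically Gaussian. Riabov \cite{Ria} treated linear statistics of Wigner-type matrices at edges and cusps, and Erd\H{o}s and Lee \cite{EL} treated those of correlated matrices in the bulk. The last two results concern smooth test functions on scales polynomially larger than the eigenvalue spacing, so they do not apply to the determinant at a real energy.

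We prove the three extensions suggested in \cite{Mod}, and also allow cusps and correlated entries. In all cases we reduce the error from $\oo(\sqrt{\log N})$ to $\OO(1)$.

\subsection{Model Assumptions}

Throughout, $H=A+W$ is an $N\times N$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrix, $A$ is deterministic with $\|A\|\leq C$, and $\E W=0$. We take $N$ large and fix $\mu\in(0,1/2]$. We write $a\lesssim b$ for $a\leq Cb$, and $a\sim b$ for $a\lesssim b\lesssim a$. Constants depend only on those in the assumptions and on parameters declared fixed. We set $\av X=N^{-1}\Tr X$, $\|X\|_{\rm HS}^2=\Tr XX^*$ and $\|X\|_{\rm hs}^2=\av{XX^*}$. The \emph{real coordinates} of $W$ are its diagonal entries, and the real and (if $\beta=2$) imaginary parts of the entries above the diagonal.

\begin{definition}
$H$ is a \emph{Wigner-type matrix} if the real coordinates $x$ of $W$ are independent, with $\E x^2\sim N^{-1}$ and $\E|\sqrt Nx|^{4+\mu}\leq C$. It is a \emph{generalized Wigner matrix} if moreover $A=0$ and $\sum_b\E|W_{ab}|^2=1$ for every $a$.
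\end{definition}

For index pairs $\alpha_i=a_ib_i$, let $\cC(\alpha_1,\dots,\alpha_k)$ be the joint cumulant of the variables $\sqrt NW_{\alpha_i}$.

\begin{definition}\label{def:corr}
$H$ is a \emph{correlated matrix} if the following hold. When $\beta=2$, condition (C) is imposed for every choice of real and imaginary parts in the arguments of $\cC$.
\begin{enumerate}[(A)]
\item $\E|\sqrt NW_\alpha|^p\leq C_p$ for every $p$.
\item There is a graph on the unordered pairs $\{a,b\}$ such that two disjoint families of entries with no edge between them are independent. Its balls of radius $r$ have at most $C_rN^{1/2-\mu}$ elements.
\item For every $k\geq2$,
\begin{equation}\label{eq:C1}
\Big\|\Big(\sum_{\alpha_3,\dots,\alpha_k}|\cC(\alpha_1,\dots,\alpha_k)|\Big)_{\alpha_1,\alpha_2}\Big\|\leq C_k .
\end{equation}
For all matrices $X,Y,Z$,
\begin{equation}\label{eq:C2}
\sum|\cC(a_1b_1,a_2b_2,a_3b_3)|\,|X_{b_1a_2}Y_{b_2a_3}Z_{b_3a_1}|\leq CN^{3/2}\|X\|\|Y\|\|Z\|_{\rm hs}.
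\end{equation}
The second cumulant splits as $\cC_{\rm d}+\cC_{\rm c}$ so that, for every unit vector $x$, the matrices with $(i,j)$ entries $(\sum_b|\sum_ax_a\cC_{\rm d}(ai,bj)|^2)^{1/2}$ and $(\sum_b|\sum_ax_a\cC_{\rm c}(ai,jb)|^2)^{1/2}$ have norm at most $C$.
\item $N\,\E(\Tr WX)^2\geq c\Tr X^2$ for every deterministic $X$ in the symmetry class of $H$.
\end{enumerate}
\end{definition}

These are the assumptions of \cite{EHR}, with the locality condition stated through a dependency graph. Condition (C) holds for polynomially decaying cumulants \cite[Example 2.6]{EHR}. In particular, a Wigner-type matrix satisfying (A) is a correlated matrix.

Let $\cS[X]=\E WXW$. For $z$ in the upper half-plane $\HH$, the Dyson equation
\begin{equation}\label{eq:MDE}
-M(z)^{-1}=z-A+\cS[M(z)]
\end{equation}
has a unique solution with $\im M>0$ \cite{HRS}. The function $m=\av M$ is the Stieltjes transform $\int(x-z)^{-1}\rd\varrho(x)$ of a compactly supported probability density $\varrho$ \cite{AEK19}. We set $m(\bar z)=\overline{m(z)}$.

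Fix $K>0$. An energy $E$ is \emph{admissible} if $|E|\leq K$ and $\sup_{\eta>0}\|M(E+\ii\eta)\|\leq K$. For generalized Wigner matrices $M$ is the scalar semicircle transform, so all bounded energies are admissible. In every model, energies with $\varrho(E)\geq c$ are admissible, by Lemma \ref{lem:MDE}. At edges and cusps, boundedness of $M$ is the standard hypothesis of the local laws; see \cite{AEKq} for sufficient conditions.

\subsection{Main Results}

Let $\lambda_1\leq\dots\leq\lambda_N$ be the eigenvalues of $H$. With $\im\log\in(-\pi,\pi]$, set
\[
L_N(z)=\sum_{j=1}^N\log(z-\lambda_j)-N\int\log(z-x)\,\rd\varrho(x).
\]
For real $E$ we have $\im L_N(E)=\pi\big(\#\{j:\lambda_j>E\}-N\int_E^\infty\rd\varrho\big)$. Define the microscopic scale $\ell(E)$ by
\begin{equation}\label{eq:ell}
N\ell(E)\im m(E+\ii\ell(E))=1 .
\end{equation}
We write $\theta=2/\beta-1$, and $h[z,w]=(h(z)-h(w))/(z-w)$ with $h[z,z]=h'(z)$.

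\begin{theorem}\label{thm:main}
Let $H$ be a Wigner-type or correlated matrix. Fix $k\geq1$ and let $E_1,\dots,E_k$ be admissible energies, which may depend on $N$. Put $z_i=E_i+\ii\ell(E_i)$ and
\begin{align*}
a_{ij}&=\log(1+|m[z_i,\bar z_j]|)+\log(1+|m[z_i,z_j]|),\\
b_{ij}&=\log(1+|m[z_i,\bar z_j]|)-\log(1+|m[z_i,z_j]|),\qquad
\delta_i=-\frac\theta2\log(1+|m'(z_i)|).
\end{align*}
On an extension of the probability space there are two independent centered Gaussian vectors $X,Y\in\R^k$ with
\[
\beta\Cov(X_i,X_j)=a_{ij}+\OO(1),\qquad \beta\Cov(Y_i,Y_j)=b_{ij}+\OO(1),
\]
and an event $\Omega$ with $\P(\Omega^c)\leq CN^{-c}$, such that
\[
\E\Big[\one_\Omega\sum_{i=1}^k\big|L_N(E_i)-\delta_i-X_i-\ii Y_i\big|\Big]\leq C .
\]
\end{theorem}

The bound $C$ cannot be replaced by $\oo(1)$, because $\im L_N(E)$ takes values in a translate of $\pi\mathbb Z$. The event $\Omega$ is needed because $E_i$ may be an eigenvalue with positive probability. For the semicircle law the formulas read as follows.

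\begin{corollary}\label{cor:GW}
Let $H$ be a generalized Wigner matrix and let $E_1,\dots,E_k\in[-2,2]$ be arbitrary. Put $\kappa_i=(2-|E_i|)\vee N^{-2/3}$ and $\ell_i=N^{-1}\kappa_i^{-1/2}$. Then Theorem \ref{thm:main} holds with
\[
a_{ij}=-\log(|E_i-E_j|+\ell_i),\qquad b_{ij}=\log\Big(1+\frac{\kappa_i}{|E_i-E_j|+\ell_i}\Big),\qquad\delta_i=\frac\theta4\log\kappa_i .
\]
\end{corollary}

Dividing by $\sqrt{\log N}$ gives \cite[Theorem 1.2]{Mod} on all of $[-2,2]$, with an error of order $(\log N)^{-1/2}$. Different constants appear at a cusp, that is, at an isolated zero of $\varrho$.

\begin{corollary}\label{cor:cusp}
Let $E_0$ be an admissible cusp, and let $|E_i-E_0|\leq c$ for a small $c>0$. Put $\kappa_{ij}=|E_i-E_0|+|E_j-E_0|+N^{-3/4}$ and $\ell_i=N^{-1}\kappa_{ii}^{-1/3}$. Then Theorem \ref{thm:main} holds with
\[
a_{ij}=-\log(|E_i-E_j|+\ell_i)-\tfrac13\log\kappa_{ij},\qquad b_{ij}=\log\frac{\kappa_{ij}}{|E_i-E_j|+\ell_i},\qquad\delta_i=\frac\theta3\log\kappa_{ii}.
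\]
\end{corollary}

Thus at the cusp itself, $\re L_N(E_0)+\frac\theta4\log N$ is asymptotically normal with variance $\beta^{-1}\log N$, while $\im L_N(E_0)$ is tight. For $\beta=2$, the Gaussian describing the number of eigenvalues within $sN^{-3/4}$ of $E_0$ has variance $\frac4{3\pi^2}\log s+\OO(1)$ when $s\geq1$. This agrees with the Pearcey process \cite{DXZ}.

Since its error is bounded, Theorem \ref{thm:main} gives a central limit theorem as soon as the variance diverges, however slowly. Let $\gamma_n$ satisfy $N\int_{-\infty}^{\gamma_n}\rd\varrho=n$.

\begin{corollary}\label{cor:eig}
Suppose that the energies $E_i=\gamma_{n_i}$ are admissible, that $b_{ii}\to\infty$, and that $b_{ij}/\sqrt{b_{ii}b_{jj}}\to c_{ij}$. Then, in distribution,
\[
\Big(\pi N\varrho(\gamma_{n_i})\sqrt{\beta/b_{ii}}\,(\lambda_{n_i}-\gamma_{n_i})\Big)_{i\leq k}\longrightarrow\mathscr N\big(0,(c_{ij})\big).
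\]
\end{corollary}

For generalized Wigner matrices this covers all indices with $\min(n_i,N-n_i)\to\infty$.

The proof of Theorem \ref{thm:main} rests on two estimates with no factor $N^\e$ or $\log N$. Let $s(z)=\av{(H-z)^{-1}}$.

\begin{theorem}\label{thm:local}
Let $H$ be a correlated matrix, and fix $\e>0$ and an integer $p\geq1$. For admissible $E$ and $z=E+\ii\eta$ with $0<\eta\leq N^{-\e}$,
\[
\E|s(z)-m(z)|^{2p}\leq\frac{C}{(N\eta)^{2p}} .
\]
\end{theorem}

\begin{theorem}\label{thm:wegner}
Let $H$ be a correlated matrix. There is $c_0>0$ such that, for admissible $E$ and $N^{-c_0}\ell(E)\leq u\leq\ell(E)$,
\begin{equation}\label{eq:wegner}
\E\im s(E+\ii u)\leq\frac{C}{N\ell(E)} .
\end{equation}
In particular, $[E-u,E+u]$ contains on average at most $Cu/\ell(E)$ eigenvalues.
\end{theorem}

Local laws of this precision were proved for Wigner matrices in \cite{CMS}, for $\beta$-ensembles in \cite{BMP}, and near the edge of generalized Wigner matrices in \cite{Mod}. For earlier Wegner estimates see \cite{MS,Mod}.

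\begin{remark}
We do not remove the admissibility hypothesis, and we do not reach exactly four moments. For dependent entries we need all moments.
\end{remark}

\subsection{Outline of the paper}

The proof uses one path of matrices $H_t$, $0\leq t\leq T$, where $T$ is a small constant. Along it, $W$ is gradually replaced by a Gaussian matrix, while a GOE or GUE component of variance $t$ is removed. We follow $\log\det(\omega_t-H_t)$ along the characteristic $\omega_t=z+tm(z)$. The removed component accounts for the Gaussian field, whose covariance is $\frac2\beta\log(1+Tm[z,w])$. All other contributions are integrable in $t$. At time $T$ the point $\omega_T$ is at distance of order one from the spectrum, whatever the shape of $\varrho$ near $z$, so the remaining determinant is of order one. For this reason the bulk, edges and cusps need no separate treatment, and no two-resolvent local law is needed.

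Section \ref{sec:prelim} sets up this path. Sections \ref{sec:local} and \ref{sec:wegner} prove Theorems \ref{thm:local} and \ref{thm:wegner}. Section \ref{sec:smooth} moves the energies off the real axis, and Section \ref{sec:coupling} carries out the argument above. Section \ref{sec:end} concludes, lowers the moment assumption, and proves the corollaries.

Several ideas come from earlier work. The order of the steps (local law, Wegner estimate, smoothing) follows \cite{BM,BMP,Mod}. Determinants were followed along characteristics in \cite{Bou,BM,LS,Cam}. Our path is a continuous form of the zigzag strategy of \cite{EHR}. The stopping argument in Section \ref{sec:local} is modeled on Huang and Landon \cite{HL}, with the deterministic characteristic replaced by Biane's subordination function \cite{Bia} for the current spectrum. The cumulant expansion is a version of that in \cite{EKS}, and Section \ref{sec:moments} uses the self-consistent comparison of Knowles and Yin \cite{KY}.

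\section{Preliminaries}\label{sec:prelim}

Until Section \ref{sec:moments}, $H$ is a correlated matrix. We write $z=E+\ii\eta$, $\rho=\rho(z)=\im m(z)$, $d(z)=\dist(z,\supp\varrho)$ and $G=(H-z)^{-1}$. An event holds with overwhelming probability (w.o.p.) if its complement has probability $\OO(N^{-D})$ for every $D$. We write $X\prec Y$ if $|X|\leq N^\xi Y$ w.o.p.\ for every $\xi>0$. The quantities to which we apply this have polynomial size and polynomial Lipschitz constants in $z$. Such bounds therefore pass to expectations, and hold simultaneously in $z$.

Let $U$ be an independent GOE or GUE matrix, normalized so that
\begin{equation}\label{eq:U}
\E\,UXU=\av X+\frac\theta NX^{\mathsf T},\qquad\E\,\Tr(UX)\Tr(UY)=\frac2\beta\av{XY},
\end{equation}
where in the second identity $X,Y$ are symmetric if $\beta=1$. For a function $f$ of a matrix, $\Delta f$ is its second derivative in the direction $U$, averaged over $U$.

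\subsection{Stieltjes transforms}

Let $h$ be the Stieltjes transform of a positive measure. Then $\eta\im h$ increases with $\eta$, and $\im h/\eta$ decreases. We have $|h'|\leq\im h/\eta$, and $\im h(\zeta)\sim\im h(z)$ for $|\zeta-z|\leq\eta/2$. For $\eta\leq\eta'$ and $z'=E+\ii\eta'$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:mono}
|h(z)-h(z')|\leq\eta'\Big(\frac{\im h(z)}{\eta}\,\frac{\im h(z')}{\eta'}\Big)^{1/2}\leq\frac{\eta'}\eta\im h(z').
\end{equation}

Suppose that $h$ is the transform of a probability measure $\nu$. The transform $\hat h(z)$ of the free convolution of $\nu$ with the semicircle law of variance $t$ is the unique solution in $\HH$ of $\hat h=h(z+t\hat h)$ \cite{Bia}. Put $\omega=z+t\hat h$, $y=\im\omega$, $I_k=\int|x-\omega|^{-k}\rd\nu$ and $q=1-th'(\omega)$. Since $\re h'(\omega)=I_2-2y^2I_4$,
\begin{equation}\label{eq:biane}
\im\hat h=yI_2,\qquad tI_2=1-\frac\eta y<1,\qquad\re q=\frac\eta y+2ty^2I_4 .
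\end{equation}

\subsection{The Dyson equation}

Call $\cS$ \emph{flat} if it is symmetric for the form $\av{XY}$ and $\cS[X]\sim\av X$ for all $X\geq0$. This holds in our models, by \eqref{eq:C1} and (D). For $t$ below a small constant, $\cS-t\av\cdot$ is flat as well. Let $M_t,m_t,\varrho_t$ be the corresponding solution, transform and density. By uniqueness,
\begin{equation}\label{eq:sub}
M(z)=M_t(\omega_t(z)),\qquad\omega_t(z)=z+tm(z).
\end{equation}
So $\varrho$ is the free convolution of $\varrho_t$ with the semicircle law of variance $t$. For nonreal $z,w$ it follows that
\begin{equation}\label{eq:kernel}
1+tm[z,w]=\frac{1}{1-tm_t[\omega_t(z),\omega_t(w)]},\qquad\re(1+tm[z,w])>\frac12 .
\end{equation}
The inequality holds because $|tm_t[\omega_t(z),\omega_t(w)]|<1$, by \eqref{eq:biane} and Cauchy--Schwarz. The next two lemmas are proved in Appendix \ref{app:MDE}. Estimates of this kind are familiar from \cite{AEK19,AEK20}.

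\begin{lemma}\label{lem:MDE}
Let $\cS$ be flat, and let $z,w$ lie in a bounded subset of $\HH$.
\begin{enumerate}[(i)]
\item $|m|+\|M^{-1}\|\lesssim1$, $\eta\lesssim\rho$, $\im M\sim\rho MM^*$ and $\|M\|\lesssim1/\rho$.
\item $|m'|\lesssim\rho^{-2}$, $\rho(E+\ii u)\lesssim\rho(z)$ for $0<u\leq\eta$, and $\|M(z)^{-1}-M(w)^{-1}\|\lesssim|z-w|^{1/3}$.
\item If $\|M(z)\|\lesssim1$, then $d(z)\gtrsim(\eta/\rho)^2$.
\item There is $c>0$ with the following property. If $E$ is admissible, $|E'-E|\leq c$, and $\tilde\cS$ is flat with $\|\tilde\cS[X]-\cS[X]\|\leq c\|X\|$ for all $X$, then $E'$ is admissible for $\tilde\cS$, with a larger constant.
\end{enumerate}
\end{lemma}

By (i), $N^{-1}\lesssim\ell(E)\lesssim N^{-1/2}$. We now fix a small constant $T>0$ such that the operators
\[
\cS_{t,\sigma}[X]=\cS[X]-t\av X-\sigma N^{-1}X^{\mathsf T},\qquad0\leq\sigma\leq t\leq T,
\]
are flat, and such that (iv) applies to them within distance $\sqrt T$ of the admissible energies under consideration. Every spectral parameter below has its real part in this range. Let $m_t^\circ$ be the transform associated with $\cS_{t,\theta t}$. It equals $m_t$ when $\beta=2$.

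\begin{lemma}\label{lem:transpose}
For $\eta\gtrsim1/N$ we have $\im m_t^\circ\sim\im m_t$ and $|m_t^\circ-m_t|\lesssim t\im m_t/(N\eta)$.
\end{lemma}

\subsection{The local law}

The following is \cite[Theorem 2.8]{EHR}. There the domain is written as $d(z)\geq N^{\e_0}\eta_{\mathfrak f}(E)$, where $\eta_{\mathfrak f}\lesssim N^{-2/3}$ is the fluctuation scale. It contains the usual regime $N\eta\rho\geq N^\e$; see \cite{EHR} and \cite[Remark 7.3]{AEK20}. The boundedness of $M$ required there follows from Lemma \ref{lem:MDE}(iv).

\begin{theorem}\label{thm:EHR}
Fix $\e>0$. Let $E$ be admissible and $0<\eta\leq N$, and suppose that $N\eta\rho\geq N^\e$ or $d(z)\geq N^{-1/2}$. Then, for deterministic unit vectors $x,y$ and matrices $B$,
\[
x^*(G-M)y\prec\sqrt{\frac\rho{N\eta}},\qquad\av{B(G-M)}\prec\frac{\|B\|}{Nd(z)} .
\]
\end{theorem}

Consequently, for all $N^{-2}\leq\eta\leq1$,
\begin{equation}\label{eq:rough}
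x^*(G-M)y\prec\Psi(z):=\sqrt{\frac\rho{N\eta}}+\frac1{N\eta},\qquad s-m\prec\frac1{N\eta}.
\end{equation}
Indeed, if $N\eta\rho<N^\e$, choose $\eta'>\eta$ with $N\eta'\rho(z')=N^\e$. At $z'$ we have $\im x^*Gx\lesssim\rho(z')$ w.o.p. Then \eqref{eq:mono} bounds $x^*(G-M)x$ at $z$ by $CN^\e/(N\eta)$. Polarization and averaging give \eqref{eq:rough}.

\subsection{The interpolation}

By (D), for small $T$ there is an independent centered Gaussian matrix $V$ whose covariance is that of $W$ minus $T$ times that of $U$. For $0\leq t\leq T$, set
\[
H_t=A+\sqrt{1-t/T}\,W+\sqrt{t/T}\,V,\qquad\tilde H_t=H_t+\sqrt t\,U .
\]
Both are correlated matrices, with constants uniform in $t$ and the same dependency graph. The deterministic transform of $\tilde H_t$ is $m$, and that of $H_t$ is $m_t^\circ$. We write $s_t(z)=\av{(H_t-z)^{-1}}$.

An \emph{observable} is a function of the form
\[
f(H)=F\Big(\int\Tr\log(\zeta-H)\,\rd\nu(\zeta)\Big).
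\]
Here $\nu$ is a $\C^k$-valued measure of total variation $\OO(1)$ on $\{N^{-2}\leq\im\zeta\leq1\}$. The function $F:\C^k\to\R$ is smooth, and its derivatives of each positive order are $\OO(1)$. By Cauchy's formula, $F(N\eta s(z))$ is an observable, with $\nu$ on the circle $|\zeta-z|=\eta/2$. The next statement is proved in Appendix \ref{app:cum}.

\begin{proposition}\label{prop:interp}
Let $f$ be an observable and fix $\xi>0$. Suppose that $\Psi(\zeta)\leq\Psi\leq N^{\mu/4}$ on the support of $\nu$, where $\Psi(\zeta)$ is computed for the matrix in question. Then, with $\mathcal E=1+N^{1/2+\xi}\Psi^2(1+\Psi)$,
\[
\frac{\rd}{\rd t}\E f(\tilde H_t)=\OO(\mathcal E),\qquad\frac{\rd}{\rd t}\E f(H_t)=-\frac12\E\Delta f(H_t)+\OO(\mathcal E).
\]
\end{proposition}

\section{Local Law}\label{sec:local}

We begin with a Gaussian matrix added to an arbitrary deterministic one.

\begin{proposition}\label{prop:gauss}
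Let $D$ be deterministic and $t>0$. Let $s$ be the empirical Stieltjes transform of $D+\sqrt tU$, and let $\hat m$ be the transform of the free convolution of the spectral measure of $D$ with the semicircle law of variance $t$. There are absolute constants $c,C>0$ such that, for all $z\in\HH$ and $\lambda>0$,
\[
\P\big(N\eta|s(z)-\hat m(z)|\geq\lambda\big)\leq Ce^{-c\lambda^2}.
\]
\end{proposition}

\begin{proof}
For $\tau\geq0$ and self-adjoint $X$, let $\fm(\tau,X)\in\HH$ solve $\fm=\av G$, where now $G=(X-z-\tau\fm)^{-1}$. Put
\[
g_k=\av{G^k},\quad I_k=\av{|G|^k},\quad q=1-\tau g_2,\quad r=\im\fm,\quad y=\eta+\tau r .
\]
By \eqref{eq:biane}, $q\neq0$, so $\fm$ is smooth. Let dots denote derivatives in $X$ in the direction $U$. Implicit differentiation gives
\[
q\,\partial_\tau\fm=g_2\fm,\qquad q\dot\fm=-\av{G^2U},\qquad q\ddot\fm=2\av{G^2UGU}-4\tau\dot\fm\av{G^3U}+2\tau^2\dot\fm^2g_3 .
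\]
Let $B_u$ be the matrix Brownian motion with $B_1$ distributed as $U$. Set $\fm_u=\fm(t-u,D+B_u)$, so that $\fm_0=\hat m(z)$ and $\fm_t$ has the law of $s(z)$. By It\^o's formula and \eqref{eq:U}, the terms $g_2\fm/q$ cancel, and
\begin{equation}\label{eq:ito}
\rd\fm_u=-\frac{\av{G^2\rd B_u}}q+\Big(\frac{\theta g_3}{Nq}+\frac{4\tau g_5}{\beta N^2q^2}+\frac{2\tau^2g_3g_4}{\beta N^2q^3}\Big)\rd u,\qquad\tau=t-u .
\end{equation}

We claim that
\begin{equation}\label{eq:key}
\frac{I_4}{|q|^2}\leq\frac{4r}{\eta y^2}.
\end{equation}
If $\tau r\leq\eta$, then $|q|\geq1/2$ and $I_4\leq r/y^3$, by \eqref{eq:biane}. Otherwise $\tau r\geq y/2$, and \eqref{eq:biane} gives $|q|^2\geq8\eta\tau yI_4$. In both cases \eqref{eq:key} follows.

We also have $|g_3|\leq(I_2I_4)^{1/2}$, $I_2=r/y$, $|g_5|\leq I_4/y$ and $\tau\leq y/r$. Hence the rate of the quadratic variation in \eqref{eq:ito} and the drift are bounded, respectively, by
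\[
\frac{Cr}{N^2\eta y^2}\qquad\text{and}\qquad\frac{Cr}{N\eta^{1/2}y^{3/2}}+\frac C{N^2\eta^{3/2}y^{3/2}} .
\]

Let $r_0=\im\hat m(z)$. We may assume $\lambda\geq1$. Suppose first that $2\lambda\leq N\eta r_0$, and stop the process when $|\fm_u-\fm_0|$ reaches $\lambda/(N\eta)$. Until then $r\sim r_0$ and $y\sim\eta+\tau r_0$. Integrating in $\tau$, the total quadratic variation is $\OO((N\eta)^{-2})$ and the total drift is $\OO((N\eta)^{-1})$. The exponential martingale inequality gives the result.

Now suppose that $N\eta r_0<2\lambda<N$. Choose $\eta'>\eta$ with $N\eta'\im\hat m(z')=2\lambda$. By the first case, $|s-\hat m|(z')\leq\lambda/(N\eta')$ outside an event of probability $Ce^{-c\lambda^2}$. Then \eqref{eq:mono} gives $|s-\hat m|(z)\leq6\lambda/(N\eta)$. If $2\lambda\geq N$, this last bound is deterministic. Changing $c$ completes the proof.
\end{proof}

We apply this with $D=H_t$. The time $t$ must be short enough for Proposition \ref{prop:interp}, and long enough for the random transform $\hat m$ to be close to $m$.

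\begin{lemma}\label{lem:time}
Fix $\e\in(0,1/2)$ and put $\fa=\e/100$. Let $E$ be admissible and $\ell(E)\leq\eta\leq N^{-\e}$. There is $t\leq T$ such that
\begin{equation}\label{eq:time}
t\Big(1+\frac{\rho}{\eta\sqrt N}\Big)\lesssim N^{-\fa},\qquad t\geq\min\Big(\frac\eta\rho,N^{-2\fa}\Big),
\end{equation}
and such that, for $D=H_t$, we have $|\hat m(z)-m(z)|\leq1/(N\eta)$ w.o.p.
\end{lemma}

\begin{proof}
We use $N\eta\rho\geq1$ throughout.

\emph{Case 1: $\eta\leq N^{-2\fa}\rho^3$.} Take $t=N^\fa\eta/\rho\leq N^{-\fa}\rho^2$, which satisfies \eqref{eq:time}. Let $y=\im\omega_t(z)\geq t\rho=N^\fa\eta$. On the disc $|w-\omega_t(z)|\leq y/2$ we have $\im m_t\sim\rho$, so $t|m_t'|\leq1/2$ by Lemma \ref{lem:MDE}(ii). By \eqref{eq:rough} and Lemma \ref{lem:transpose}, on the same disc and w.o.p.,
\[
|s_t-m_t|\leq\fe:=\frac{N^{-\fa/2}}{N\eta}\leq N^{-\fa/2}\rho .
\]
Therefore $v\mapsto s_t(z+tv)$ maps the disc $|v-m(z)|\leq2\fe$ into itself. It has a fixed point there by Brouwer's theorem, and by uniqueness this point is $\hat m(z)$.

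\emph{Case 2: $\eta>N^{-2\fa}\rho^3$.} Take $t=N^{-2\fa}$. We have $\rho\leq N^{-30\fa}$, and hence $\eta\geq N^{-1+30\fa}$. Multiplying $\eta/\rho\geq N^{-2\fa}\rho^2$ by $\eta/\rho\geq1/(N\rho^2)$ gives $\rho/\eta\leq N^{1/2+\fa}$, so \eqref{eq:time} holds.

For $|\zeta-z|\leq\eta/2$, the point $w=\omega_t(\zeta)$ satisfies $\im m_t(w)\leq\im w/t$. By Lemmas \ref{lem:transpose} and \ref{lem:MDE}(iii), it is at distance at least $ct^2$ from the deterministic spectrum of $H_t$. Theorem \ref{thm:EHR} and Lemma \ref{lem:transpose} then give $|s_t-m_t|(w)\leq\fe:=N^{-1+5\fa}$ w.o.p. Since $t\fe\leq\eta/2$, the map
\[
\zeta\mapsto z+t(s_t-m_t)(\omega_t(\zeta))
\]
has a fixed point $\zeta$, and $|\zeta-z|\leq t\fe$. The number $v=s_t(\omega_t(\zeta))$ satisfies $z+tv=\omega_t(\zeta)$, so $v=\hat m(z)$. Finally,
\[
|\hat m(z)-m(z)|\leq\fe+|m(\zeta)-m(z)|\leq\fe\Big(1+\frac{C\rho}\eta\Big)\leq\frac1{N\eta}.\qedhere
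\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We may assume $\e<1/2$. By \eqref{eq:mono} and \eqref{eq:ell}, the quantity $Z=N\eta(s-m)(z)$ at a height $\eta<\ell(E)$ is bounded in modulus by $2$ plus twice its modulus at height $\ell(E)$. So let $\eta\geq\ell(E)$, and take $t$ from Lemma \ref{lem:time}. That lemma and Proposition \ref{prop:gauss}, applied conditionally on $H_t$, give $\E|Z(\tilde H_t)|^{2p}\lesssim1$.

Since $Z\prec1$, we may multiply $|Z|^{2p}$ by a smooth cutoff at $|Z|\sim N^\xi$, at a negligible cost. The result is $N^{2p\xi}$ times an observable, for which $\Psi^2\lesssim\rho/(N\eta)\lesssim1$. By Proposition \ref{prop:interp} and \eqref{eq:time}, its expectations for $H=\tilde H_0$ and for $\tilde H_t$ differ by $\OO(N^{(2p+1)\xi-\fa})$. Taking $\xi$ small concludes the proof.
\end{proof}

\section{Wegner Estimate}\label{sec:wegner}

In the Gaussian case we integrate by parts along a vector field that moves only the eigenvalues near $E$.

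\begin{lemma}\label{lem:wegner}
Let $s$ be the empirical transform of $D+\sqrt tU$, with $D$ deterministic. Let $E\in\R$, let $0<u\leq\ell$ with $N\ell^2\leq t$, and put $Q=N\ell\im s(E+\ii\ell)$. Then
\[
N\ell\,\E\im s(E+\ii u)\leq C\,\E(Q+Q^2).
\]
\end{lemma}

\begin{proof}
Write $H=D+\sqrt tU$, and set
\[
\chi(x)=\frac{\ell^2}{(x-E)^2+\ell^2},\qquad\psi(x)=\arctan\frac{x-E}u,\qquad v(H)=\ell\chi(H).
\]
Then $Q=\Tr\chi(H)$ and $N\im s(E+\ii u)=\Tr\psi'(H)$. For the inner product $\Tr XY$, the covariance of $H$ is $\sigma^2=2t/(\beta N)$ times the identity. Let $J=\sigma^{-2}\Tr((H-D)v)-\operatorname{div}v$. Gaussian integration by parts gives, for smooth bounded $\Phi$,
\[
\E\Tr(v\nabla\Phi)=\E\,\Phi J,\qquad\E J^2\leq\sigma^{-2}\E\Tr v^2+\E\|\nabla v\|_{\rm HS}^2 .
\]
We have $\Tr v^2\leq\ell^2Q$. The eigenvalues of the Jacobian $\nabla v$ are the numbers $\ell\chi[\lambda_i,\lambda_j]$, and $|\ell\chi[x,y]|^2\leq\chi(x)\chi(y)$. Hence $\E J^2\leq\E(Q+Q^2)$.

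Take $\Phi=\Tr(\psi\chi)(H)$. Since $|\Phi|\leq\pi Q/2$ and $\ell|\chi'|\leq1$, we obtain
\[
\ell\,\E\Tr(\psi'\chi^2)(H)\leq\frac\pi2\E(Q+Q|J|)\leq\pi\,\E(Q+Q^2).
\]
It remains to add the pointwise bound $\ell\psi'(1-\chi^2)\leq2\ell\psi'(1-\chi)\leq2\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wegner}]
Let $\ell=\ell(E)$, $z=E+\ii\ell$ and $\rho=\rho(z)=1/(N\ell)$. Take $t$ and $\fa$ from Lemma \ref{lem:time} with $\e=1/4$, and put $c_0=\min(\fa,\mu)/10$.

Suppose first that $\ell/\rho>N^{-2\fa}$. Lemma \ref{lem:MDE}(iii) gives $d(E+\ii u)\gtrsim N^{-4\fa}$, so $(s-m)(E+\ii u)\prec N^{-1+4\fa}$. Since $\rho\gtrsim N^{-1/2}$ and $\im m(E+\ii u)\lesssim\rho$, the bound \eqref{eq:wegner} follows.

Otherwise $t\geq\ell/\rho=N\ell^2$. Apply Lemma \ref{lem:wegner} conditionally on $H_t$, and bound $\E Q^2$ by Theorem \ref{thm:local} for $\tilde H_t$. This shows that the observable $f=Nu\im s(E+\ii u)$ satisfies $\E f(\tilde H_t)\lesssim u/\ell$. For this observable, $\Psi\lesssim1/(Nu)\leq N^{c_0}\rho$. As $\rho^2=\rho/(N\ell)$, Proposition \ref{prop:interp} and \eqref{eq:time} give
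\[
|\E f(H)-\E f(\tilde H_t)|\lesssim N^{3c_0+\xi-\fa}\leq N^{-c_0}\leq u/\ell .
\]
This proves \eqref{eq:wegner}. The last assertion holds because each eigenvalue in $[E-u,E+u]$ contributes at least $1/2$ to $f$.
\end{proof}

\section{Smoothing}\label{sec:smooth}

The next statement uses no property of the random matrix other than the two estimates in its hypothesis.

\begin{proposition}\label{prop:smooth}
Let $\ell=\ell(E)$, $z=E+\ii\ell$ and $\rho=1/(N\ell)$. Suppose that $\E|s(z)-m(z)|\lesssim\rho$, and that \eqref{eq:wegner} holds for $u_0:=N^{-c_0}\ell\leq u\leq\ell$. Let $\Omega$ be the event that there is no eigenvalue in $[E-u_0,E+u_0]$. Then
\[
\P(\Omega^c)\lesssim N^{-c_0},\qquad\E\big[\one_\Omega|L_N(E)-L_N(z)|\big]\lesssim1 .
\]
\end{proposition}

\begin{proof}
The first bound follows from \eqref{eq:wegner} at $u_0$. On $\Omega$ we have $\im s(E+\ii u)\leq2\im s(E+\ii u_0)$ for $u\leq u_0$. Hence $\E[\one_\Omega\im s(E+\ii u)]\lesssim\rho$ for all $0<u\leq\ell$. The same bound holds for $m$, by Lemma \ref{lem:MDE}(ii). The first inequality in \eqref{eq:mono} and Cauchy--Schwarz now give
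\[
\E\big[\one_\Omega|s-m|(E+\ii u)\big]\lesssim\rho\sqrt{\ell/u}.
\]
Since $L_N'=-N(s-m)$, it remains to note that $N\int_0^\ell\rho\sqrt{\ell/u}\,\rd u=2$.
\end{proof}

\section{Coupling of Determinants}\label{sec:coupling}

We first bound the determinant that will be left at time $T$.

\begin{lemma}\label{lem:global}
Let $H$ be a Gaussian correlated matrix. If $\re w$ is admissible, $N^{-2}\leq\im w\leq1$ and $d(w)\gtrsim1$, then $\E|L_N(w)|\lesssim1$.
\end{lemma}

\begin{proof}
We evaluate $G$ and $M$ at $w+\ii v$, $v\geq0$, and first show that $\E\|G\|^4\lesssim(1+v)^{-4}$. This is clear if $\im w$ exceeds a small constant. Otherwise, for $x$ in a small fixed neighborhood of $\re w$, Theorem \ref{thm:EHR} gives $\im s(x+\ii N^{-2/3})\lesssim N^{-2/3}$ w.o.p. An eigenvalue at $x$ would contribute $N^{-1/3}$, so there is none, and the claim follows.

By \eqref{eq:C1}, the Gaussian Poincar\'e inequality reads $\Var\phi(H)\lesssim N^{-1}\E\|\nabla\phi\|_{\rm HS}^2$. In particular $\Var L_N(w)\lesssim1$.

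For the mean, put $X=\E G-M$. Gaussian integration by parts in $(H-w-\ii v)G=1$, together with \eqref{eq:MDE}, gives
\[
M^{-1}X-\cS[X]M=R:=\cS[X]X+\E\,\cS[G-\E G](G-\E G).
\]
Differentiating \eqref{eq:MDE} gives $M^{-1}M'M^{-1}=1+\cS[M']$. By the symmetry of $\cS$, every matrix $X$ satisfies
\begin{equation}\label{eq:dual}
\av X=\big\langle M'\big(M^{-1}XM^{-1}-\cS[X]\big)\big\rangle .
\end{equation}
Thus $\av X=\av{M^{-1}M'R}$, where $\|M^{-1}M'\|\lesssim(1+v)^{-1}$.

By flatness, $\|\cS[X]\|\lesssim\av{|X|}$. Theorem \ref{thm:EHR}, with $B$ the unitary from the polar decomposition of $X$, and the trivial bound for large $v$ give $\av{|X|}\lesssim\min(N^{-3/4},(1+v)^{-1})$. Next, $\cS[G]_{ab}=\Tr(K^{ab}G)$ for deterministic matrices $K^{ab}$ with
\[
\sum_{a,b}\|K^{ab}\|_{\rm HS}^2=N^{-2}\sum_{\alpha,\alpha'}|\cC(\alpha,\alpha')|^2\lesssim1 .
\]
The Poincar\'e inequality therefore gives $\E\|\cS[G-\E G]\|_{\rm hs}^2\lesssim N^{-2}\E\|G\|^4$. Altogether,
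\[
N|\av X|\lesssim\frac N{1+v}\min\big(N^{-3/2},(1+v)^{-2}\big)+\frac1{(1+v)^4}.
\]
The integral of the right side over $v\geq0$ is bounded, and it dominates $|\E L_N(w)|$.
\end{proof}

Let $\mathcal W$ be an independent real white noise on $[0,T]\times\R$ with intensity $\rd u\,\rd\varrho_u(x)$. For nonreal $z$, define
\[
\Gamma_t(z)=\sqrt{\frac2\beta}\int_0^t\!\!\int\frac{\mathcal W(\rd u,\rd x)}{x-\omega_u(z)} .
\]
By \eqref{eq:kernel}, $m_u[\omega_u(z),\omega_u(w)]=\partial_u\log(1+um[z,w])$. Hence
\begin{equation}\label{eq:cov}
\E\,\Gamma_t(z)\Gamma_t(w)=\frac2\beta\log(1+tm[z,w]),\qquad\Gamma_t(\bar z)=\overline{\Gamma_t(z)} .
\end{equation}

\begin{proposition}\label{prop:coupling}
Let $z_1,\dots,z_k$ be as in Theorem \ref{thm:main}. Let $F:\C^k\to\R$ be smooth, with derivatives of each positive order $\OO(1)$. Then
\[
\E F\big((L_N(z_i))_i\big)=\E F\Big(\big(\Gamma_T(z_i)-\tfrac\theta2\log(1+Tm'(z_i))\big)_i\Big)+\OO(1).
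\]
\end{proposition}

\begin{proof}
For $z$ among the points $z_i,\bar z_i$, write $\omega_t=\omega_t(z)$ and $\eta_t(z)=|\im\omega_t|$. For $z=z_i$ we have $\eta_t=\ell+t\rho$ with $N\ell\rho=1$, so
\begin{equation}\label{eq:integrable}
\int_0^T\frac{\rd t}{N\eta_t^2}\leq1 .
\end{equation}
Define
\begin{align*}
\Lambda_t(z)&=\Tr\log(\omega_t-H_t)-N\int\log(\omega_t-x)\,\rd\varrho_t(x),\\
Z_t(z)&=\Lambda_t(z)+\Gamma_t(z)-\frac\theta2\log(1+tm'(z)).
\end{align*}
Then $Z_0=L_N$. We show that $\E F((Z_t(z_i))_i)$ changes by $\OO(1)$ on $[0,T]$, and that $\E|\Lambda_T|\lesssim1$.

\emph{The derivative.} We have
\[
\int\log(\omega_t-x)\,\rd\varrho_t=\int\log(z-x)\,\rd\varrho-\frac t2m(z)^2 ,
\]
because both sides have the same derivative in $z$, by \eqref{eq:sub}, and the same asymptotics at infinity. So, with the matrix held fixed, $\partial_t\Lambda_t=-Nm(z)s_t(\omega_t)+\frac N2m(z)^2$. By \eqref{eq:U}, $\Delta\Lambda_t=-Ns_t(\omega_t)^2-\theta s_t'(\omega_t)$. Writing $e_t=s_t-m_t$, we find
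\[
\partial_t\Lambda_t-\frac12\Delta\Lambda_t=\frac N2e_t(\omega_t)^2+\frac\theta2s_t'(\omega_t).
\]
Again by \eqref{eq:U}, the derivatives of $\Lambda_t(z)$ and $\Lambda_t(w)$ in the direction $U$ have mean product $\frac2\beta s_t[\omega_t(z),\omega_t(w)]$. Let $F_z,F_{zw}$ denote the Wirtinger derivatives of $F$, with $z,w$ running over the $2k$ points $z_i,\bar z_i$. Proposition \ref{prop:interp}, applied conditionally on $\mathcal W$, and It\^o's formula for $\Gamma_t$ give
\begin{equation}\label{eq:derivative}
\frac{\rd}{\rd t}\E F=\E\sum_zF_z\Big(\frac N2e_t(\omega_t)^2+\frac\theta2e_t'(\omega_t)\Big)-\frac1\beta\E\sum_{z,w}F_{zw}\,e_t[\omega_t(z),\omega_t(w)]+\OO(\mathcal E_t).
\end{equation}

\emph{The error terms.} At the points $\omega_t(z_i)$, Lemma \ref{lem:transpose} gives $\Psi^2\lesssim\rho/(N\eta_t)\lesssim\min(1,1/(Nt))$. Therefore
\[
\int_0^T\mathcal E_t\,\rd t\lesssim1+N^{\xi-1/2}\log N\lesssim1 .
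\]
Apply Theorem \ref{thm:local} to $H_t$ at heights below $N^{-1/10}$, and \eqref{eq:rough} at larger heights. With Lemma \ref{lem:transpose}, this gives
\[
\big(\E|e_t(\zeta)|^2\big)^{1/2}\lesssim\frac1{N\eta_t}+N^{-3/4}\eta_t\qquad\text{for }|\zeta-\omega_t|\leq\eta_t/2 .
\]
If $|\omega_t(z)-\omega_t(w)|\geq\frac14\max(\eta_t(z),\eta_t(w))$, this bounds the divided difference of $e_t$ directly. Otherwise we bound it, and likewise $e_t'$, by Cauchy's estimate. Each term in the two sums in \eqref{eq:derivative} thus has expected modulus at most $C\sum_i(N\eta_t(z_i)^2)^{-1}+CN^{-1/2}$. By \eqref{eq:integrable}, the integral of \eqref{eq:derivative} is $\OO(1)$.

\emph{The final time.} The matrix $H_T=A+V$ is Gaussian, and $\im m_T(\omega_T)\leq\eta_T/T$. By Lemmas \ref{lem:transpose} and \ref{lem:MDE}(iii), $\omega_T$ is at distance of order one from the deterministic spectrum of $H_T$. So Lemma \ref{lem:global} applies. Its centering uses $m_T^\circ$ instead of $m_T$, and by Lemma \ref{lem:transpose} the two centerings differ by at most
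\[
N\int_0^\infty|m_T^\circ-m_T|(\omega_T+\ii v)\,\rd v\lesssim\int_0^\infty\min(T^{-1},v^{-2})\,\rd v\lesssim1 .
\]
Hence $\E|\Lambda_T|\lesssim1$. Since $F$ is Lipschitz, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:end}

\subsection{Correlated matrices}\label{sec:corr}

By \eqref{eq:kernel}, we have
\begin{equation}\label{eq:logs}
\log(1+Tm[z,w])=\log(1+|m[z,w]|)+\OO(1).
\end{equation}
So the shift in Proposition \ref{prop:coupling} is $\delta_i+\OO(1)$. By \eqref{eq:cov}, the real and imaginary parts of $(\Gamma_T(z_i))_i$ have covariances $a_{ij}/\beta+\OO(1)$ and $b_{ij}/\beta+\OO(1)$, and their cross covariances are $\OO(1)$. Let $X,Y$ be independent, with the laws of these real and imaginary parts. Positive semidefinite matrices satisfy $\|\Sigma^{1/2}-\Sigma'^{1/2}\|\leq\|\Sigma-\Sigma'\|^{1/2}$. Hence $X+\ii Y$ and $(\Gamma_T(z_i))_i$ can be coupled at bounded distance in $L^2$.

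Convolving a $1$-Lipschitz function with a fixed mollifier changes it by $\OO(1)$, and makes Proposition \ref{prop:coupling} applicable. By Kantorovich duality there is therefore a coupling with
\[
\E\sum_i|L_N(z_i)-\delta_i-X_i-\ii Y_i|\lesssim1 .
\]
We extend it to a coupling with $H$ by conditioning on $(L_N(z_i))_i$. Theorems \ref{thm:local} and \ref{thm:wegner} verify the hypotheses of Proposition \ref{prop:smooth} at each $E_i$, which allows us to replace $z_i$ by $E_i$. This proves Theorem \ref{thm:main} for correlated matrices.

\subsection{Wigner-type matrices}\label{sec:moments}

Now let $H$ be a Wigner-type matrix. A centered variable with variance one, third moment $s_3$ and fourth moment $s_4\leq C$ shares these moments with a bounded variable, as in \cite{LY}. Indeed, put $p=1/(s_4-s_3^2)\in[1/C,1]$, and let $\zeta$ be the centered two-point variable with variance one and third moment $\sqrt p\,s_3$. The variable equal to $\zeta/\sqrt p$ with probability $p$, and to $0$ otherwise, has the required moments. Thus there is a Wigner-type matrix $H'=A+W'$ with $|W'_{ab}|\lesssim N^{-1/2}$ whose real coordinates match those of $W$ to fourth order. It is a correlated matrix with the same $M$.

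Put $\fb=\mu/20$, and obtain $H''$ from $H$ by setting to zero the real coordinates of $W$ of modulus larger than $N^{-\fb}$. By Markov's inequality, $\P(H''\neq H)\lesssim N^{-\mu/4}$. Corresponding coordinates $x',x''$ of $H'-A$ and $H''-A$ satisfy
\begin{equation}\label{eq:match}
|\E(x')^j-\E(x'')^j|\lesssim N^{-2-\fb}\quad(1\leq j\leq4),\qquad\E|x'|^5+\E|x''|^5\lesssim N^{-2-\fb}.
\end{equation}
We pass from $H'$ to $H''$ by replacing one coordinate at a time. Let $\|G\|_{\max}=\max_{a,b}|G_{ab}|$.

\begin{lemma}\label{lem:hybrid}
For admissible $E$ and $\eta\geq N^{-2}$, all the intermediate matrices satisfy $\|G\|_{\max}\prec1+1/(N\eta)$.
\end{lemma}

\begin{proof}
By \eqref{eq:mono} and polarization, dividing $\eta$ by a factor $\Lambda\geq1$ multiplies $\|G\|_{\max}$ by at most $C\Lambda$. So it suffices to treat $\eta\geq1/N$. The claim is trivial for $\eta\geq1$. Put $\fd=\fb/100$. We assume the claim at height $N^\fd\eta$ and prove it at height $\eta$; finitely many such steps suffice.

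By the assumption, $\|G\|_{\max}\leq N^{2\fd}$ w.o.p.\ at height $\eta$. Consider one replacement. Let $G(x)$ be the resolvent when the coordinate being replaced equals $x$, where $|x|\leq N^{-\fb}$. By the resolvent identity, the event $\|G(0)\|_{\max}\leq2N^{2\fd}$ holds w.o.p., and it is independent of that coordinate. On this event $|G_{ab}(x)-G_{ab}(0)|\leq1$, and the first five derivatives of $|G_{ab}(x)|^{2p}$ are $\OO(N^{20\fd}(1+|G_{ab}(0)|^{2p}))$.

By Taylor's formula and \eqref{eq:match}, one replacement therefore multiplies $1+\E|G_{ab}|^{2p}$ by at most $1+CN^{-2-\fb+20\fd}$. There are $\OO(N^2)$ replacements, and $G_{ab}\prec1$ for $H'$ by \eqref{eq:rough}. So $\E|G_{ab}|^{2p}\lesssim N^\xi$ for every fixed $p$ and $\xi$, which proves the claim.
\end{proof}

Decrease $c_0$ so that $c_0\leq\fb/10$. Let $f$ be an observable with $\im\zeta\gtrsim N^{-1-c_0}$ on the support of $\nu$. By Lemma \ref{lem:hybrid}, its first five derivatives in any coordinate are $\prec N^{5c_0}$. The same Taylor expansion gives
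\[
|\E f(H'')-\E f(H')|\lesssim N^{-\fb+6c_0}\leq N^{-c_0}.
\]
We apply this to the observable in Proposition \ref{prop:coupling}, to $(1+|N\ell(s-m)(E+\ii\ell)|^2)^{1/2}$, and to $Nu\im s(E+\ii u)$. It follows that $H''$ satisfies the conclusion of Proposition \ref{prop:coupling} and the hypotheses of Proposition \ref{prop:smooth}. The argument of Section \ref{sec:corr} then applies to $H''$. Intersecting $\Omega$ with $\{H=H''\}$ completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:GW}]
For the semicircle law, $m[z,w]=m(z)m(w)/(1-m(z)m(w))$, so $1+|m[z,w]|\sim|m[z,w]|$ at our points. We have $\ell(E_i)\sim\ell_i$. Write $m(z_i)=r_ie^{\ii\phi_i}$. The standard estimates on $m$ give $r_i\sim1$, $\sin\phi_i\sim\sqrt{\kappa_i}$ and $1-r_i\sim\ell_i/\sqrt{\kappa_i}\leq\sqrt{\kappa_i}$. Therefore
\[
|1-m(z_i)m(z_j)|\sim|m(z_i)-m(\bar z_j)|\sim\sin\frac{\phi_i+\phi_j}2\sim(\kappa_i+|E_i-E_j|)^{1/2}.
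\]
Since $|z_i-\bar z_j|\sim|E_i-E_j|+\ell_i$, the stated expressions agree with those of Theorem \ref{thm:main} up to $\OO(1)$.
\end{proof}

In the last two proofs we write $\omega=\omega_T$ and $\Theta(w)=w-Tm_T(w)$, so that $\Theta(\omega(z))=z$. By Lemma \ref{lem:MDE}(ii), $m$ and $\omega$ extend continuously to the real axis.

\begin{proof}[Proof of Corollary \ref{cor:cusp}]
The point $w_0=\omega(E_0)$ is real. By Lemma \ref{lem:MDE}(iii), it is at distance of order one from $\supp\varrho_T$. Near $w_0$, the function $\Theta$ is therefore analytic with bounded derivatives, and real on the real axis. Moreover $-\Theta'''(w_0)=6T\int(x-w_0)^{-4}\rd\varrho_T\sim1$. If $\Theta'(w_0)$ or $\Theta''(w_0)$ were nonzero, $\omega$ would be real on one side of $E_0$, and $\varrho$ would vanish there. So both are zero.

With $u=\omega(z)-w_0$, we thus have $z-E_0=-c_*u^3(1+\OO(u))$ for some $c_*\sim1$. As $\im u>0$, the argument of $u$ lies in $[\pi/3,2\pi/3]$ up to $\OO(|u|)$. In particular $\rho(z)\sim|u|\sim|z-E_0|^{1/3}$, so $\ell(E_i)\sim\ell_i$ and $|u_i|\sim\kappa_{ii}^{1/3}$. In this sector $|u_i^2+u_iu_j+u_j^2|\sim|u_i|^2+|u_j|^2$. It follows that
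\[
|1+Tm[z_i,z_j]|=\frac1{|\Theta[\omega(z_i),\omega(z_j)]|}\sim\kappa_{ij}^{-2/3},\qquad
|1+Tm[z_i,\bar z_j]|=\frac{|u_i-\bar u_j|}{|z_i-\bar z_j|}\sim\frac{\kappa_{ij}^{1/3}}{|E_i-E_j|+\ell_i}.
\]
We conclude by \eqref{eq:logs}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eig}]
Consider one index $n=n_i$. Put $\gamma=\gamma_n$, $\ell=\ell(\gamma)$, $z=\gamma+\ii\ell$, $\sigma^2=b_{ii}/\beta$ and $w_0=\omega(z)$. As in \eqref{eq:biane}, let $y=\im w_0\sim\rho(z)$ and $q=\Theta'(w_0)$. Then $\Lambda:=|q|y/\ell\sim e^{b_{ii}}\to\infty$. We have
\[
\im q=-2Ty\int\frac{x-\re w_0}{|x-w_0|^4}\,\rd\varrho_T,\qquad\frac1{(x-w_0)^3}=\frac{x-\re w_0+\OO(y)}{|x-w_0|^4},
\]
and $Ty^2I_4\leq|q|$. Hence $y|\Theta''(w_0)|+y^2|\Theta'''(w)|\lesssim|q|$ for $|w-w_0|\leq y/2$.

So $\Theta'=q(1+\OO(|w-w_0|/y))$ on this disc, and $\Theta$ has an inverse on a disc of radius $c\Lambda\ell$ around $z$. In $\HH$ this inverse is $\omega$, by uniqueness. For $z'\in\overline\HH$ with $|z'-z|\leq\sqrt\Lambda\,\ell$, it follows that
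\[
\omega'(z')=q^{-1}(1+\oo(1)),\qquad\rho(z')=\rho(z)(1+\oo(1)).
\]

Fix $x\in\R$ and let $E'=\gamma+x\sigma\ell$. Then $\ell(E')\sim\ell$. Apply Theorem \ref{thm:main} to the pair $\gamma,E'$. By the last display and \eqref{eq:logs}, $\Var(Y_1-Y_2)=\OO(\log\sigma)$. So $\im L_N(E')-\im L_N(\gamma)=\oo(\sigma)$ in probability. On the other hand, $\lambda_n>E'$ holds exactly when
\[
\im L_N(E')\geq\pi+\pi N\int_\gamma^{E'}\rd\varrho=(x+\oo(1))\sigma .
\]
The events $\{\lambda_n>\gamma+x\sigma\ell\}$ and $\{\im L_N(\gamma)>x\sigma\}$ therefore differ by probability $\oo(1)$. Since $\pi N\varrho(\gamma)\ell\to1$, the result follows from Theorem \ref{thm:main}.
\end{proof}

\appendix
\section{The Dyson Equation}\label{app:MDE}

We use two standard facts. First, $M(z)=\int(x-z)^{-1}\mathsf V(\rd x)$ for a positive matrix-valued measure with $\av{\mathsf V}=\varrho$ and total mass the identity \cite[Proposition 2.1]{AEK19}. With flatness, this gives
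\begin{equation}\label{eq:Mprime}
\|M'\|\leq\frac{\|\im M\|}\eta,\qquad|\av{M'B}|\leq\|B\|\frac\rho\eta,\qquad\|\cS[M']\|\lesssim\frac\rho\eta .
\end{equation}
Second, \eqref{eq:MDE} remains uniquely solvable when $z$ is replaced by a matrix $Z$ with $\im Z>0$. The solution is holomorphic in $Z$ and satisfies $\|M(Z)\|\leq\|(\im Z)^{-1}\|$ \cite{HRS}. Differentiating in $Z$ shows that $X\mapsto M^{-1}XM^{-1}-\cS[X]$ is onto, hence invertible. So $M$ depends smoothly on $\cS$.

\begin{proof}[Proof of Lemma \ref{lem:MDE}]
(i) The imaginary part of \eqref{eq:MDE} is
\begin{equation}\label{eq:imMDE}
\im M=M(\eta+\cS[\im M])M^*\sim(\eta+\rho)MM^* .
\end{equation}
Taking traces gives $\av{MM^*}\lesssim1$. So $|m|+\|\cS[M]\|\lesssim1$, and $\|M^{-1}\|\lesssim1$ by \eqref{eq:MDE}. The other claims now follow from \eqref{eq:imMDE}.

(ii) Use \eqref{eq:sub} with a small constant $t$. By \eqref{eq:biane} and $I_4\geq I_2^2$,
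\[
|m'|=\frac{|m_t'(\omega_t)|}{|q|}\leq\frac{I_2}{2ty^2I_4}\leq\frac1{2ty\rho}\leq\frac1{2t^2\rho^2}.
\]
By \eqref{eq:kernel}, $\re\omega_t'>0$, so $\eta+t\rho(E+\ii\eta)$ increases with $\eta$. With $\eta\lesssim\rho$, this proves the second claim. Combining $|m'|\lesssim\rho^{-2}$ with $|m'|\leq\rho/\eta$ gives $|m'|\lesssim\eta^{-2/3}$. Now $M'=(1+tm')M_t'(\omega_t)$, and $\|\cS[M_t'(\omega_t)]\|\lesssim\rho/y\leq1/t$ as in \eqref{eq:Mprime}. Hence
\[
\|(M^{-1})'\|=\|1+\cS[M']\|\lesssim\eta^{-2/3}.
\]
Integrating along a path that rises by $|z-w|$, moves across and descends gives the H\"older bound.

(iii) Put $P(w)=\im M(w)/\im w$ and $a=\rho(z)/\eta\gtrsim1$. Then $P(z)\sim a$ by (i), and by \eqref{eq:imMDE},
\[
P(z)-M(z)\cS[P(z)]M(z)^*=M(z)M(z)^*\geq2c_1
\]
for some constant $c_1>0$. Suppose that $\|M(w)-M(z)\|\leq c_2/a$ with $c_2$ small. Then $M(w)\cS[P(z)]M(w)^*\leq P(z)-c_1$. Let $\lambda$ be the least number with $P(w)\leq\lambda P(z)$. By \eqref{eq:imMDE} at $w$,
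\[
P(w)\leq C+\lambda(P(z)-c_1),
\]
and minimality forces $\lambda\leq C/c_1$. So $\|M'(w)\|\leq\|P(w)\|\lesssim a$. By continuity along the segment from $z$ to $w$, our supposition holds for all $w\in\HH$ with $|w-z|\leq c/a^2$. For these $w$ we have $\im m(w)\lesssim a\im w$, so the disc does not meet $\supp\varrho$.

(iv) Let $\tilde M$ be the solution for $\tilde\cS$, and let $\eta_0$ be a small constant. For $\eta\geq\eta_0$ we have $\|\tilde M\|\leq1/\eta_0$. At $z_0=E'+\ii\eta_0$, the matrix $\tilde M$ solves the equation for $\cS$ with parameter $Z=z_0+(\tilde\cS-\cS)[\tilde M]$, and $\|Z-z_0\|\leq c/\eta_0$. If $c\ll\eta_0^2$, Cauchy's estimate gives $\|\tilde M(z_0)-M(z_0)\|\lesssim c/\eta_0^3$. By \eqref{eq:MDE}, the same bound holds for the inverses. For $\eta\leq\eta_0$, part (ii) then gives
\[
\|\tilde M(E'+\ii\eta)^{-1}-M(E+\ii\eta_0)^{-1}\|\lesssim\eta_0^{1/3}+c/\eta_0^3+c^{1/3}.
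\]
Choosing first $\eta_0$ and then $c$ small makes the left side at most $1/(2K)$. Then $\|\tilde M(E'+\ii\eta)\|\leq2K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transpose}]
Let $M$ be the solution for $\cS_{t,\sigma}$. Its derivative $X=\partial_\sigma M$ satisfies $M^{-1}XM^{-1}-\cS_{t,\sigma}[X]=-M^{\mathsf T}/N$. By \eqref{eq:dual}, \eqref{eq:Mprime} and admissibility,
\[
|\partial_\sigma\av M|=\frac{|\av{M'M^{\mathsf T}}|}N\lesssim\frac{\im\av M}{N\eta}.
\]
Gr\"onwall's inequality on $0\leq\sigma\leq\theta t$ gives both claims.
\end{proof}

\section{The Cumulant Expansion}\label{app:cum}

We prove Proposition \ref{prop:interp}. Write $K_t$ for either of the two matrices, and $G,M$ for its resolvent and Dyson solution. We may assume that $\xi$ is small. Put $\Psi_1=N^{\xi/4}\Psi$. By \eqref{eq:rough}, on the support of $\nu$ and w.o.p.,
\[
\|G-M\|_{\max}\leq\Psi_1,\qquad\|G\|_{\max}\lesssim1+\Psi_1 .
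\]
The formula for $f$ makes sense on all Hermitian matrices. We extend its differentials complex-linearly, and write $\partial_{ab}$ for the derivative in the direction $e_ae_b^*$. Then $\partial_{\alpha_1}\cdots\partial_{\alpha_k}f$ is a sum of boundedly many terms. Each is a derivative of $F$, not depending on the $\alpha_j$, times an integral of
\begin{equation}\label{eq:product}
\prod_{j=1}^kG(\zeta_j)_{b_ja_{\pi(j)}}
\end{equation}
against a measure of bounded variation. Here $\pi$ is a permutation, and $\zeta_j$ or $\bar\zeta_j$ lies in the support of $\nu$.

\emph{The expansion.} Let $\lambda=\sqrt{1-t/T}$. The non-Gaussian part contributes $-(2T\lambda)^{-1}\sum_\alpha\E\,W_\alpha\partial_\alpha f(K_t)$ to the time derivative. Fix $\alpha$ and an integer $R\geq6/\mu$, and condition on the Gaussian part. Let $\cB$ be the set of entries within graph distance $R$ of $\alpha$. Let $P$ be the Taylor polynomial of degree $R-1$ of $\partial_\alpha f(K_t)$ in the variables $W_\cB$, at $W_\cB=0$. Its coefficients depend only on the entries outside $\cB$.

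Apply the formula
\[
\E\,W_\alpha Z_1\cdots Z_n=\sum_{I\subset\{1,\dots,n\}}\operatorname{cum}\big(W_\alpha,(Z_i)_{i\in I}\big)\,\E\prod_{i\notin I}Z_i
\]
to each monomial of $P$, counting its coefficient as one of the $Z_i$. A cumulant containing the coefficient vanishes by (B), because fewer than $R$ entries cannot connect $\alpha$ to the complement of $\cB$. This gives the exact identity
\[
\E\,W_\alpha P=\sum_{k=1}^{R-1}\frac{N^{-(k+1)/2}}{k!}\sum_{\alpha_1,\dots,\alpha_k}\cC(\alpha,\alpha_1,\dots,\alpha_k)\,\E\frac{\partial^kP}{\partial W_{\alpha_1}\cdots\partial W_{\alpha_k}} .
\]

We have $\sum_{\alpha'\in\cB}|W_{\alpha'}|\prec N^{-\mu}$. By the resolvent identity, shrinking $W_\cB$ to zero therefore changes $\|G\|_{\max}$ by at most a factor $2$, w.o.p. Replacing $P$ by $\partial_\alpha f(K_t)$ on both sides of the identity thus costs
\[
\OO\big(\lambda N^{-1/2+\xi}N^{-\mu R}(1+\Psi_1)^{R+1}\big)=\OO(\lambda N^{-3}),
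\]
which is negligible after summing over $\alpha$.

The terms of second order combine with the time derivative of the Gaussian part. They cancel for $\tilde H_t$, and leave $-\frac12\E\Delta f$ for $H_t$. It remains to bound, for $3\leq k\leq R$, the sum of \eqref{eq:product} against $N^{-k/2}\cC(\alpha_1,\dots,\alpha_k)$.

\emph{Orders four and higher.} By \eqref{eq:C1}, $\sum|\cC(\alpha_1,\dots,\alpha_k)|\lesssim N^2$. These terms are therefore $\OO(N^{2-k/2}(1+\Psi_1)^k)=\OO((1+\Psi_1)^4)$. This is $\OO(\mathcal E)$, since $\Psi_1\leq N^{1/4}$.

\emph{Order three.} Write each factor as $M+(G-M)$. The terms with at least two factors $G-M$ are $\OO(N^{1/2}\Psi_1^2(1+\Psi_1))=\OO(\mathcal E)$.

Call a position $j$ \emph{good} if $\pi(j)=j$ or if $\pi$ is a $3$-cycle. Every $\pi$ has a good position. Put a matrix $Z$ in a good position and matrices $M$ in the other two. The resulting sum is $\OO(\|Z\|_{\rm hs})$, by \eqref{eq:C1} in the first case and by \eqref{eq:C2} in the second. In particular, the term with three factors $M$ is $\OO(1)$.

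It also follows that a term whose only factor $G-M$ is in a good position equals $N^{-3/2}\Tr B(G-M)$, with $B$ deterministic and $\|B\|_{\rm HS}\lesssim N$. Applying \eqref{eq:rough} to each row of $B$ bounds it by $CN^{-1}\|B\|_{\rm HS}\Psi_1\lesssim\Psi_1$.

Finally, suppose that the only factor $G-M$ is not in a good position. Then $\pi$ has a fixed point carrying a factor $M$. We bound the other two factors entrywise, and \eqref{eq:C1} gives $\OO(\Psi_1\|M\|_{\rm hs})=\OO(\Psi_1)$. Since $\Psi_1\lesssim\mathcal E$, the proof is complete.\qed

\end{document}
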